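\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[A short proof for Laplacian-Eigenmap regression]{A short proof of minimax rates for weighted Laplacian-Eigenmap based nonparametric regression}
\author{Claude}
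\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi, Balasubramanian and Polonik stated minimax rates over Sobolev balls for regression on the eigenvectors of a weighted graph Laplacian with parameters $(p,q,r)$. We give a short, self-contained proof by induction on the smoothness. For $r=0$, which covers the unnormalized and random walk Laplacians, we obtain their bound under their hypotheses, once the sample size is large in terms of the radius and the confidence level. For $r\ne0$ we show that their statement is false in general. We prove it with one explicit additional term, and we give conditions that restore the minimax rate. The adaptive rate follows without a Lipschitz assumption on the regression function.
\end{abstract}

\maketitle

\section{Introduction}

We study the regression model
\begin{equation}\label{model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\ldots,n.
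\end{equation}
The design points are drawn independently from a distribution $G$ with density $g$ on $\X\subset\R^d$. The errors are independent standard normal variables, independent of the design. One estimates the values $f(X_i)$ by joining design points at distance at most $\epsilon$ and projecting $Y$ onto the first $K$ eigenvectors of a Laplacian $L$ of this graph.

Green, Balakrishnan and Tibshirani \cite{GBT23} obtained the rate $n^{-2s/(2s+d)}$ over Sobolev balls of order $s$ for the unnormalized Laplacian. The main theorem of Shi, Balasubramanian and Polonik \cite[Theorem 3.1]{SBP} asserts this rate for the whole family of Laplacians of \cite{HHOS}, indexed by $w=(p,q,r)\in\R^3$. Both papers bound the squared bias by $\langle L^sf,f\rangle/\lambda_{K+1}^s$. For the numerator they expand over $(s+1)$-tuples of design points, sort the tuples by their repeated indices, and compare powers of a non-local operator with powers of a differential operator. For the denominator they rely on a spectral comparison based on optimal transport.

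Our proof needs none of these steps. Its ingredients are the following.
\begin{itemize}
\item We never form $L^s$. We bound the bias of a function $u$ by a multiple of $K^{-2/d}$ times the bias of $Tu$, plus a sampling error. Here $T$ is a deterministic operator that costs two derivatives, so induction on $s$ applies (Proposition \ref{prop:bias}).
\item The sampling error involves the graph Laplacian only once. An antisymmetry identity reduces it to variances of sums of independent variables (Lemma \ref{lem:weak}). No uniform bound for kernel density estimators is needed.
\item One partition of unity serves both that estimate and the lower bound on $\lambda_{K+1}$, which becomes a dimension count (Lemma \ref{lem:eig}).
\end{itemize}

The theorem of \cite{SBP} cannot be proved in the generality in which it is printed. We prove it under its own hypotheses when $r=0$, with ``$n$ large enough'' allowed to depend on the radius $M$ and the confidence parameter $\delta$. Neither dependence can be removed. When $r\ne0$ it fails even for the normalized Laplacian, a uniform design and a fixed smooth $f$, and we prove a corrected form. The counterexamples are in Appendix \ref{app} and play no part in the proofs.

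\subsection{Related works}

The bias--variance decomposition on the graph and the use of a non-local operator are taken from \cite{GBT23,SBP}. The eigenvalue bound used there comes from \cite{GBT21}, which builds on \cite{BIK,CGT}. Comparing spectra through an interpolation map is the method of \cite{BIK}, and interpolating by a partition of unity on a net is older; see \cite{Kanai,Mantuano}.

Rosa and Rousseau \cite{RR} also avoid the quadratic form $\langle L^sf,f\rangle$. They use the heat semigroup of the random walk Laplacian and obtain rates, up to logarithmic factors, for H\"older functions on compact manifolds. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} measure the consistency of a graph Laplacian in a discrete $H^{-1}$ norm in order to estimate eigenpairs. Divol \cite{Divol} does so relative to the non-local operator, on general metric spaces. Lemma \ref{lem:weak} is an estimate of their type. Those two papers use multiscale Poincar\'e inequalities, whereas our argument works at the single scale $\epsilon$. The adaptation argument is Lepski's \cite{Lepski}.

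\section{Preliminaries}

This section recalls the setting of \cite{SBP}.

\subsection{Weighted graph Laplacian matrices}

For a kernel $\eta$ and a bandwidth $\epsilon>0$, put $k(x)=\epsilon^{-d}\eta(\|x\|/\epsilon)$ and $k_{ij}=k(X_i-X_j)$. Given $w=(p,q,r)$, define
\[
\tilde d_i=\frac1n\sum_{j=1}^nk_{ij},\qquad a_i=\tilde d_i^{\,q/2-1},\qquad W_{ij}=\frac1nk_{ij}a_ia_j,\qquad d_i=\sum_{j=1}^nW_{ij},
\]
and $D=\operatorname{diag}(d_i)$. Set $\beta=r/(q-1)$ and $\gamma=(p+r-1)/(q-1)$ if $q\ne1$, and $\beta=\gamma=0$ if $q=1$. The weighted graph Laplacian is
\[
L=\epsilon^{-2}D^{\beta-\gamma}(D-W)D^{-\beta}.
\]
It is self-adjoint and non-negative for $\langle\phi,\psi\rangle_{w,n}=n^{-1}\phi^TD^{\gamma-2\beta}\psi$. We also write $\langle\phi,\psi\rangle_n=n^{-1}\phi^T\psi$. The unnormalized, random walk and normalized Laplacians correspond to $w=(1,2,0)$, $(2,2,0)$ and $(3/2,2,1/2)$.

\subsection{Weighted Laplacian-Eigenmap based regression}

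Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$. Let $P$ be the $\langle\cdot,\cdot\rangle_{w,n}$-orthogonal projection onto the span of the first $K$ eigenvectors, with ties broken by any measurable rule that depends only on the design. The estimator is $\hat f=PY$.

\subsection{Weighted Sobolev spaces}

Write $f_g=f/g^r$. The norm of $H^s(\X,g)$ in \cite{SBP} is the Sobolev norm of $f_g$, with each integral weighted by a fixed power of $g$. Under (A2) below it is equivalent to $\|f_g\|_{H^s(\X)}$, and this is all we use. Its ball of radius $M$ is $H^s(\X,g;M)$. The subset $H_0^s(\X,g;M)$ consists of those $f$ for which $f_g$ lies in $H_0^s(\X)$, the closure of $C_c^\infty(\X)$. As in \cite{SBP}, functions in $C^j(\X)$ have finite $C^j$ norm, so $C^j(\X)\subset W^{j,\infty}(\X)$.

\section{Main results}

Constants $c,C>0$, including those implicit in $\lesssim$ and $\asymp$, may depend on $\X,g,\eta,w,s$ and on $c_0,C_0$ below. They do not depend on $f,M,n,K,\epsilon$ or $\delta$.

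\subsection{Assumptions}

\begin{itemize}
\item[(A1)] $\X$ is a bounded, connected, open set with Lipschitz boundary.
\item[(A2)] $g$ is Lipschitz, and $0<g_{\min}\le g\le g_{\max}<\infty$ on $\X$.
\item[(A3)] $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, vanishes outside $[0,1]$, and satisfies $\eta(1/2)>0$ and $\int\eta(\|x\|)\,dx=1$.
\item[(S)] Either $s=1$ and $f\in H^1(\X,g;M)$, or $s\ge2$ is an integer, $f\in H_0^s(\X,g;M)$ and $g\in C^{s-1}(\X)$.
\end{itemize}
All of these are assumed in \cite{SBP}. (The kernel is called non-decreasing there, which we read as a misprint in view of the kernels given as examples.) We do not need the Lipschitz and VC-type conditions that \cite{SBP} also places on $\eta$.

\subsection{Non-adaptive rates}

The tuning in \cite[Theorem 3.1]{SBP} is
\begin{equation}\label{tuning}
\begin{gathered}
K=\min\big\{\lfloor(M^2n)^{\frac d{2s+d}}\rfloor\vee1,\,n\big\},\qquad
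c_0\Big(\frac{\log n}n\Big)^{1/d}\le\epsilon\le C_0K^{-1/d},\\
\frac{|\log\epsilon|}{n\epsilon^d}\to0,\qquad\text{and}\qquad
\epsilon\ge c_0(M^2n)^{-\frac1{2(s-1)+d}}\quad\text{if }s\ge2.
\end{gathered}
\end{equation}
Let $R=M^2(M^2n)^{-2s/(2s+d)}$ denote the minimax rate. That theorem asserts that, for large $n$,
\begin{equation}\label{claim}
\|\hat f-f\|_{w,n}^2\le C\big\{(\delta^{-1}R\wedge1)\vee n^{-1}\big\}
\end{equation}
with probability at least
\begin{equation}\label{prob}
1-\delta-Cne^{-cn\epsilon^d}-e^{-K}.
\end{equation}
We first give a bound for all $w$, $n$ and $K$, and then specialize it.

\begin{Theorem}\label{thm:main}
Assume (A1)--(A3) and (S). Let $w\in\R^3$, $1\le K\le n$, $0<\epsilon\le C_0K^{-1/d}$ and $0<\delta<1$.
\begin{itemize}
\item[(a)] With probability at least \eqref{prob},
\begin{equation}\label{main}
\|\hat f-f\|_{w,n}^2\le C\left\{\frac{M^2}\delta\Big(K^{-2s/d}+\frac{K^{-2/d}}{n\epsilon^d}\Big)+\frac Kn+\Gamma\right\},
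\end{equation}
where $\Gamma=\|f-D^\beta f_g\|_n^2$. In particular, $\Gamma=0$ when $r=0$.
\item[(b)] If moreover $g\in W^{s,\infty}(\X)$ and $f\in H_0^s(\X,g;M)$, the same holds with $\Gamma$ replaced by $M^2/(\delta n\epsilon^d)$.
\end{itemize}
Both statements also hold for $\|\hat f-f\|_n^2$.
\end{Theorem}

\begin{Corollary}[Non-adaptive minimax rate]\label{cor}
Assume (A1)--(A3), (S) and \eqref{tuning}. If $s\ge2$, let $n\ge M^{2/\kappa}$, where $\kappa=\frac{4(s-1)}{(2s+d)(2s+d-2)}$.
\begin{itemize}
\item[(a)] If $r=0$, then $\|\hat f-f\|_{w,n}^2\le C(\delta^{-1}R\vee n^{-1})$ with probability at least \eqref{prob}. This is \eqref{claim} as soon as $R\le\delta$. Hence \eqref{claim} holds for every $M$ and $\delta$ and all large $n$.
\item[(b)] For any $r$, if the hypotheses of Theorem \ref{thm:main}(b) hold and $\epsilon\ge c_0K^{-1/d}$, the same is true with $C(1+M^2)$ in place of $C$.
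\end{itemize}
\end{Corollary}

\begin{Remark}
Example \ref{ex:degrees} shows, for every $s$, that $\Gamma$ cannot be dropped and that \eqref{claim} can fail when $r\ne0$. The argument in \cite{SBP} replaces the degrees by their limits inside a squared difference quotient, and does not account for the factor $\epsilon^{-2}$ that multiplies the resulting error. Theorem \ref{thm:main}(b) adds one hypothesis in each case: zero trace if $s=1$, and one more derivative of $g$ if $s\ge2$. By Example \ref{ex:profile}, neither can be omitted.
\end{Remark}

\begin{Remark}
Examples \ref{ex:radius} and \ref{ex:delta} show that the sample size required for \eqref{claim} must depend on $M$ and on $\delta$, even for the unnormalized Laplacian.
\end{Remark}

\subsection{Adaptive rates via Lepski's method}

As in \cite{SBP}, take consecutive positive integers $s_1<\dots<s_J$, where $J$ may grow with $n$, and radii $M_1,\dots,M_J$ in a fixed interval $[M_{\min},M_{\max}]\subset(0,\infty)$. Let $\hat f_j$ be the estimator with parameters $K_j,\epsilon_j$ satisfying \eqref{tuning} for $(s_j,M_j)$. Fix $c_1>0$ and put
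\begin{gather*}
R_j=M_j^2(M_j^2n/\log n)^{-\frac{2s_j}{2s_j+d}},\\
\hat\jmath=\max\big\{j:\|\hat f_j-\hat f_l\|_n^2\le c_1R_l\text{ for all }l\le j\big\}.
\end{gather*}
We compare in $\|\cdot\|_n$ because $\|\cdot\|_{w,n}$ changes with the bandwidth.

\begin{Theorem}\label{thm:adapt}
Assume (A1)--(A3) and (S), with a fixed $s\in\{s_1,\dots,s_J\}$ and with $M\in[M_{\min},M_{\max}]$. Let $r=0$ and $0<\delta<1$. For all large $n$,
\[
\|\hat f_{\hat\jmath}-f\|_n^2\le C\delta^{-1}M^2(M^2n/\log n)^{-\frac{2s}{2s+d}}
\]
with probability at least $1-\delta(\log n)^{-2s/(2s+d)}$. Here $C$ may also depend on $c_1,M_{\min},M_{\max}$. For any $r$, under the hypotheses of Theorem \ref{thm:main}(b) and with $\epsilon_j\asymp K_j^{-1/d}$, the bound holds with probability tending to one.
\end{Theorem}

\begin{Remark}
This is the rate of \cite[Theorem 3.2]{SBP}, where $f_g$ is also assumed to be Lipschitz.
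\end{Remark}

\section{Proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $h=K^{-1/d}$ and $\nu=(n\epsilon^d)^{-1/2}$, so that $\epsilon\lesssim h\le1$. We may assume $\nu\le1$, since otherwise \eqref{prob} is negative for $C\ge e^c$. Let $G_n$ be the empirical measure of the design and $\sigma=G_n-G$. Vectors are viewed as functions on the design, and functions on $\X$ are restricted to the design when needed. We write $B(x,t)$ for an open ball and $\X_t=\{x\in\X:\operatorname{dist}(x,\partial\X)>t\}$.

We use four textbook facts; see \cite{Leoni} for the last three.
\begin{itemize}
\item[(F1)] For $x\in\X$ and $t\lesssim1$, the set $B(x,t)\cap\X$ has volume $\asymp t^d$.
\item[(F2)] There is a bounded linear extension map $\operatorname{Ext}:H^1(\X)\to H^1(\R^d)$ whose values are supported inside a fixed cube.
\item[(F3)] If $v\in H^1(\X)$ and $\int_\X v=0$, then $\|v\|_{H^1}\lesssim\|\nabla v\|_{L^2}$.
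\item[(F4)] The $j$-th finite difference of $v\in H^j(\R^d)$ with step $y$ has $L^2$ norm $\lesssim\|y\|^j\|v\|_{H^j}$.
\end{itemize}
By (F2) and (F4),
\begin{equation}\label{energy}
\iint k(x-y)(u(x)-u(y))^2\,dG(x)\,dG(y)\lesssim\epsilon^2\|u\|_{H^1}^2.
\end{equation}

It is convenient to conjugate $L$. Put
\[
A=D^{-\beta}LD^\beta,\qquad Q=D^{-\beta}(\mathrm{Id}-P)D^\beta,\qquad
\langle\phi,\psi\rangle_*=\langle D^\beta\phi,D^\beta\psi\rangle_{w,n}=\langle D^\gamma\phi,\psi\rangle_n.
\]
For this inner product, $A$ is self-adjoint and $Q$ is the orthogonal projection onto its last $n-K$ eigenvectors. Its Dirichlet form is
\[
\cE(\phi,\psi)=\langle A\phi,\psi\rangle_*=\frac1{2n^2\epsilon^2}\sum_{i,j}k_{ij}a_ia_j(\phi_i-\phi_j)(\psi_i-\psi_j),\qquad\cE(\phi)=\cE(\phi,\phi).
\]
The population versions of $a_i$ and $d_i$ are
\[
a=(k*g)^{q/2-1},\qquad\rho=a\cdot\big(k*(ag)\big),
\]
with convolutions taken over $\X$. By (F1), $k*g\asymp a\asymp\rho\asymp1$ on $\X$. Away from the boundary, derivatives commute with convolution, so
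\begin{equation}\label{smooth}
g\in W^{j,\infty}(\X)\quad\Longrightarrow\quad\|a\|_{W^{j,\infty}(\X_\epsilon)}+\|\rho\|_{W^{j,\infty}(\X_{2\epsilon})}\lesssim1.
\end{equation}

Let $t=\epsilon/16$, and let $Z\subset\X$ be a maximal set of points at mutual distance at least $t$. The \emph{cells} $B_z=B(z,2t)\cap\X$, $z\in Z$, cover $\X$ and satisfy $G(B_z)\asymp\epsilon^d$. A ball of radius $O(\epsilon)$ meets $O(1)$ cells, and $|Z|\lesssim\epsilon^{-d}\le n$. The functions $(2-\|x-z\|/t)_+$ sum to at least $1$ on $\X$. Dividing them by their sum gives a partition of unity $(\theta_z)$ with $\theta_z=0$ off $B_z$ and $\|\nabla\theta_z\|\lesssim1/\epsilon$. We work on the event
\[
\Omega=\big\{|\sigma(B_z)|\le\tfrac12G(B_z)\text{ for all }z\in Z\big\}.
\]

\begin{Lemma}\label{lem:deg}
We have $\PP(\Omega^c)\le Cne^{-cn\epsilon^d}$. On $\Omega$, $\tilde d_i\asymp a_i\asymp d_i\asymp1$ for all $i$, so the norms $\|\cdot\|_n$, $\|\cdot\|_{w,n}$ and $\|\cdot\|_*$ are equivalent. Moreover, for all $i,j$,
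\begin{equation}\label{deg}
\E\big[\one_\Omega(a_i-a(X_i))^2\mid X_i,X_j\big]\lesssim\nu^2,\qquad
\E\big[\one_\Omega(d_i-\rho(X_i))^2\mid X_i\big]\lesssim\nu^2.
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from Chernoff's bound and a union bound. On $\Omega$, a cell containing $X_i$ contributes $\gtrsim1$ to $\tilde d_i$, and all neighbors of $X_i$ lie in $O(1)$ cells. Thus $\tilde d_i\asymp1$, and then $a_i\asymp d_i\asymp1$.

Let $|\zeta|\lesssim1$ be deterministic. Given $X_i$ and $X_j$, the integral $\int k(X_i-y)\zeta(y)\,d\sigma(y)$ is an average of $n$ terms. At most two are fixed and of size $O(\epsilon^{-d})$. The others are independent and centered, with variance $O(\epsilon^{-d})$. So the conditional second moment is $\lesssim\nu^4+\nu^2\lesssim\nu^2$. Taking $\zeta=1$ gives the first bound in \eqref{deg}, because powers are Lipschitz on compact subsets of $(0,\infty)$. Next, on $\Omega$, the Cauchy--Schwarz inequality gives
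\[
(d_i-\rho(X_i))^2\lesssim(a_i-a(X_i))^2+\frac1n\sum_jk_{ij}(a_j-a(X_j))^2+\Big(\int k(X_i-y)a(y)\,d\sigma(y)\Big)^2.
\]
The second bound follows from the first, from $\E[\tilde d_i\mid X_i]\lesssim1$, and from the case $\zeta=a$.
\end{proof}

For $\phi\in\R^n$, let $\phi_z$ be the mean of $\phi$ over the design points in $B_z$, and put $\cI\phi=\sum_z\phi_z\theta_z$. Let $S_z=B(z,18t)$ if $z\in\X_{2\epsilon}$, and $S_z=B_z$ otherwise.

\begin{Lemma}\label{lem:interp}
On $\Omega$, every $\phi\in\R^n$ satisfies $\|\nabla\cI\phi\|_{L^2}^2\lesssim\cE(\phi)$ and
\begin{equation}\label{local}
\sum_z\int_{S_z}(\phi-\phi_z)^2\,dG_n+\sum_z\int_{S_z}(\cI\phi-\phi_z)^2\,d(G_n+G)\lesssim\epsilon^2\cE(\phi).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose $B_z$ meets $B_{z'}$, where $z=z'$ is allowed. Their union has diameter at most $\epsilon/2$, so $k(x-y)\gtrsim\epsilon^{-d}$ on $B_z\times B_{z'}$. By Jensen's inequality,
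\begin{equation}\label{pair}
\epsilon^d(\phi_z-\phi_{z'})^2\lesssim\int_{B_z}(\phi-\phi_{z'})^2\,dG_n\lesssim\frac1{n^2}\sum_{X_i\in B_z}\sum_{X_j\in B_{z'}}k_{ij}(\phi_i-\phi_j)^2.
\end{equation}
The right-hand sides sum to $O(\epsilon^2\cE(\phi))$ over all such pairs.

Let $\omega_z=\max\{|\phi_z-\phi_{z'}|:B_{z'}\text{ meets }S_z\}$. If $z\in\X_{2\epsilon}$ and $B_{z'}$ meets $S_z$, the segment $[z,z']$ has length at most $20t$ and lies in $\X$. Cut it into $20$ equal pieces and move each division point to a nearest point of $Z$. This joins $z$ to $z'$ by a chain of cells in which consecutive cells meet. Each pair of cells occurs in $O(1)$ chains, so \eqref{pair} gives
\[
\epsilon^d\sum_{z\in Z}\omega_z^2\lesssim\epsilon^2\cE(\phi).
\]
Since $\cI\phi-\phi_z=\sum_{z'}(\phi_{z'}-\phi_z)\theta_{z'}$, we have $|\cI\phi-\phi_z|+\epsilon\|\nabla\cI\phi\|\lesssim\omega_z$ on $S_z$. As $(G_n+G)(S_z)\lesssim\epsilon^d$, this bounds the gradient and the second sum in \eqref{local}. For the first sum, use $|\phi-\phi_z|\le|\phi-\phi_{z'}|+\omega_z$ on $S_z\cap B_{z'}$, together with the diagonal case of \eqref{pair}.
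\end{proof}

\begin{Lemma}\label{lem:eig}
On $\Omega$, if $K<n$, then $\lambda_{K+1}\gtrsim h^{-2}$.
\end{Lemma}

\begin{proof}
Order the real Fourier basis of the cube in (F2) by frequency. The span of the first $K+1$ eigenvectors of $A$ contains some $\phi\ne0$ satisfying the following $K$ linear conditions: $\int_\X\cI\phi=0$, and the first $K-1$ Fourier coefficients of $\operatorname{Ext}\cI\phi$ vanish. Every remaining frequency $\xi$ has $1+\|\xi\|^2\gtrsim K^{2/d}$. By Parseval's identity, (F2), (F3) and Lemma \ref{lem:interp},
\[
\|\cI\phi\|_{L^2}^2\lesssim h^2\|\operatorname{Ext}\cI\phi\|_{H^1}^2\lesssim h^2\|\nabla\cI\phi\|_{L^2}^2\lesssim h^2\cE(\phi).
\]
Using \eqref{local} twice, we conclude that
\[
\|\phi\|_*^2\lesssim\epsilon^d\sum_z\phi_z^2+\epsilon^2\cE(\phi)\lesssim\|\cI\phi\|_{L^2}^2+\epsilon^2\cE(\phi)\lesssim h^2\cE(\phi)\le h^2\lambda_{K+1}\|\phi\|_*^2.\qedhere
\]
\end{proof}

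We now define the population version $T$ of $A$. For a function $u$ on $\X$, put
\begin{gather*}
F(x,y)=\epsilon^{-2}k(x-y)a(x)a(y)(u(x)-u(y)),\\
b(x)=\int F(x,y)\,dG(y),\qquad Tu=\rho^{-\gamma}b.
\end{gather*}
Let $\chi$ be the indicator of $\X_{5\epsilon}$, mollified at radius $\epsilon$. It vanishes off $\X_{4\epsilon}$ and equals $1$ on $\X_{6\epsilon}$, and its derivatives of order $j$ are $O(\epsilon^{-j})$.

\begin{Lemma}\label{lem:T}
Let $s\ge1$ and $u\in H_0^s(\X)$.
\begin{itemize}
\item[(1)] We have $\|u-\chi u\|_{L^2}\lesssim\epsilon^s\|u\|_{H^s}$ and $\|\chi u\|_{H^s}\lesssim\|u\|_{H^s}$.
\item[(2)] If $s\ge2$, $g\in W^{s-1,\infty}(\X)$ and $u$ vanishes off $\X_{4\epsilon}$, then $Tu\in H_0^{s-2}(\X)$ and $\|Tu\|_{H^{s-2}}\lesssim\|u\|_{H^s}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) By Leibniz' rule, both bounds follow from the standard inequality
\[
\|v\|_{L^2(\X\setminus\X_{6\epsilon})}\lesssim\epsilon^j\|v\|_{H^j},\qquad v\in H_0^j(\X),
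\]
applied to $u$ and its derivatives. To see this inequality we may take $\epsilon$ small. Extend $v$ by zero, and cover the strip by finitely many charts in which $\X$ lies above a Lipschitz graph. In one chart, let $y$ point downward and have length $C\epsilon$. For $x$ in the strip, the points $x+y,\dots,x+jy$ lie outside $\X$. Thus $\pm v(x)$ is the $j$-th difference of $v$ at $x$, and (F4) applies.

(2) The function $b$ vanishes off $\X_{3\epsilon}$. Put $m=ag$. For $x\in\X_{2\epsilon}$, the symmetry of the kernel gives
\begin{align*}
b(x)=-a(x)\int\eta(\|y\|)\Big[&m(x)\,\frac{u(x+\epsilon y)-2u(x)+u(x-\epsilon y)}{2\epsilon^2}\\
&+\frac{m(x+\epsilon y)-m(x)}\epsilon\cdot\frac{u(x+\epsilon y)-u(x)}\epsilon\Big]\,dy.
\end{align*}
By (F4), both difference quotients of $u$ have $H^{s-2}$ norm $\lesssim\|u\|_{H^s}$. By \eqref{smooth}, the functions $a$, $m$, $\rho^{-\gamma}$ and the difference quotient of $m$ are bounded in $W^{s-2,\infty}(\X_{2\epsilon})$. Leibniz' rule finishes the proof.
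\end{proof}

The next lemma says that $Au$ is close to $Tu$ when tested against vectors of small energy.

\begin{Lemma}\label{lem:weak}
Let $u\in H^1(\X)$ vanish off $\X_{4\epsilon}$. There is a random variable $\Xi\ge0$ with $\E[\one_\Omega\Xi^2]\lesssim\nu^2(\|u\|_{H^1}^2+\|Tu\|_{L^2}^2)$ such that, on $\Omega$,
\[
|\cE(u,\phi)-\langle Tu,\phi\rangle_*|\le\Xi\,\big(\cE(\phi)^{1/2}+\|\phi\|_*\big)\qquad\text{for all }\phi\in\R^n.
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: The weights.} Replace each $a_i$ by $a(X_i)$ in $\cE(u,\phi)$. Since $F$ is antisymmetric, the result is $\iint F(x,y)\phi(x)\,dG_n(x)\,dG_n(y)$. Replace each $d_i$ by $\rho(X_i)$ in $\langle Tu,\phi\rangle_*$. The result is $\int b\phi\,dG_n$. By the Cauchy--Schwarz inequality, these changes cost at most $C\Xi_1\cE(\phi)^{1/2}$ and $C\Xi_2\|\phi\|_*$, where
\begin{align*}
\Xi_1^2&=\frac1{n^2\epsilon^2}\sum_{i\ne j}k_{ij}(a_i-a(X_i))^2(u(X_i)-u(X_j))^2,\\
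\Xi_2^2&=\frac1n\sum_i(d_i-\rho(X_i))^2\,Tu(X_i)^2.
\end{align*}
By \eqref{deg} and \eqref{energy}, $\E[\one_\Omega\Xi_1^2]\lesssim\nu^2\|u\|_{H^1}^2$ and $\E[\one_\Omega\Xi_2^2]\lesssim\nu^2\|Tu\|_{L^2}^2$.

\emph{Step 2: An identity.} The remaining difference is $\sum_z\int e_z\phi\,dG_n$, where
\[
e_z(x)=\int\theta_z(y)F(x,y)\,d\sigma(y).
\]
The antisymmetry of $F$ gives $\int e_z\,dG=-\int\theta_zb\,d\sigma$, and also
\[
\sum_z\int e_z\,(\phi_z+\cI\phi)\,d\sigma=\iint F(x,y)\big(\cI\phi(y)+\cI\phi(x)\big)\,d\sigma(x)\,d\sigma(y)=0.
\]
Writing $\phi=(\phi-\phi_z)+\phi_z$ and $G_n=\sigma+G$, we therefore obtain
\begin{equation}\label{identity}
\begin{split}
\sum_z\int e_z\phi\,dG_n={}&\sum_z\int e_z\,(\phi-\phi_z)\,dG_n+\frac12\sum_z\int e_z\,(\phi_z-\cI\phi)\,d\sigma\\
&-\sum_z\phi_z\int\theta_zb\,d\sigma.
\end{split}
\end{equation}
Because $u$ vanishes off $\X_{4\epsilon}$, we have $e_z(x)=0$ unless $z\in\X_{2\epsilon}$ and $x\in S_z$. Also $\epsilon^d\sum_z\phi_z^2\lesssim\|\phi\|_*^2$ by Jensen's inequality. Hence, by the Cauchy--Schwarz inequality and \eqref{local}, the absolute value of \eqref{identity} is at most $C\Xi_3\cE(\phi)^{1/2}+C\Xi_4\|\phi\|_*$, where
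\[
\Xi_3^2=\epsilon^2\sum_z\int e_z^2\,d(G_n+G),\qquad\Xi_4^2=\epsilon^{-d}\sum_z\Big(\int\theta_zb\,d\sigma\Big)^2.
\]

\emph{Step 3: Two variances.} For fixed $x$, $\E e_z(x)^2\le n^{-1}\int\theta_z(y)^2F(x,y)^2\,dG(y)$. The same bound holds at $x=X_i$ conditionally on $X_i$. Indeed $F(X_i,X_i)=0$, so $n-1$ variances remain, and the conditional mean is $-n^{-1}\int\theta_z(y)F(X_i,y)\,dG(y)$. Now $\sum_z\theta_z^2\le1$, $k\lesssim\epsilon^{-d}$ and \eqref{energy} give
\[
\E\Xi_3^2\le\frac{2\epsilon^2}n\iint F^2\,dG\,dG\lesssim\nu^2\|u\|_{H^1}^2,\qquad
\E\Xi_4^2\le\nu^2\int b^2\,dG\lesssim\nu^2\|Tu\|_{L^2}^2.
\]
Take $\Xi=C(\Xi_1+\Xi_2+\Xi_3+\Xi_4)$.
\end{proof}

We measure the bias by the seminorm $\cN(u)=(\E[\one_\Omega\|Qu\|_*^2])^{1/2}$ on $L^2(\X)$.

\begin{Proposition}\label{prop:bias}
Let $s\ge0$ be an integer and $u\in H^s(\X)$. If $s\ge2$, assume $u\in H_0^s(\X)$ and $g\in W^{s-1,\infty}(\X)$. Then
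\[
\cN(u)\lesssim(h^s+h\nu)\|u\|_{H^s}.
\]
\end{Proposition}

\begin{proof}
If $K=n$ then $Q=0$, so let $K<n$. For $s=0$, use $\|Qu\|_*\lesssim\|u\|_n$. For $s=1$, use $\|Qu\|_*^2\le\cE(u)/\lambda_{K+1}$, Lemma \ref{lem:eig} and \eqref{energy}.

Let $s\ge2$ and $v=\chi u$. On $\Omega$, solve $A\phi=Qv$ with $\phi$ in the range of $Q$. Lemma \ref{lem:eig} gives $\|\phi\|_*\lesssim h^2\|Qv\|_*$ and $\cE(\phi)^{1/2}\lesssim h\|Qv\|_*$. By Lemma \ref{lem:weak},
\[
\|Qv\|_*^2=\cE(v,\phi)\le\langle QTv,\phi\rangle_*+\Xi\,\big(\cE(\phi)^{1/2}+\|\phi\|_*\big)\lesssim\big(h^2\|QTv\|_*+h\Xi\big)\|Qv\|_*.
\]
Cancel $\|Qv\|_*$ and take second moments. With Lemma \ref{lem:T} and the case $s=0$, this yields
\[
\cN(u)\le\cN(u-v)+\cN(v)\lesssim(\epsilon^s+h\nu)\|u\|_{H^s}+h^2\cN(Tv).
\]
The function $Tv$ is deterministic and lies in $H_0^{s-2}(\X)$, with norm $\lesssim\|u\|_{H^s}$. By induction, $\cN(Tv)\lesssim(h^{s-2}+h\nu)\|u\|_{H^s}$. Since $\epsilon\lesssim h\le1$, the claim follows.
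\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\hat f-f=P\varepsilon-(\mathrm{Id}-P)f$. So on $\Omega$, for any function $u$,
\begin{equation}\label{split}
\|\hat f-f\|_{w,n}^2\lesssim\|P\varepsilon\|_{w,n}^2+\|Qu\|_*^2+\|f-D^\beta u\|_n^2.
\end{equation}
Let $V$ be the range of $P$, and let $P'$ be the Euclidean projection onto $D^{\gamma-2\beta}V$. On $\Omega$,
\[
\|P\varepsilon\|_{w,n}=\sup\big\{\langle\varepsilon,D^{\gamma-2\beta}v\rangle_n:v\in V,\ \|v\|_{w,n}\le1\big\}\lesssim\|P'\varepsilon\|_n.
\]
Given the design, $n\|P'\varepsilon\|_n^2$ is chi-squared with $K$ degrees of freedom. By Chernoff's bound it exceeds $5K$ with probability at most $(5e^{-4})^{K/2}\le e^{-K}$.

For (a), take $u=f_g$ in \eqref{split}, and apply Proposition \ref{prop:bias} and Markov's inequality.

For (b), note that $f=g^rf_g$ lies in $H_0^s(\X)$ with norm $\lesssim M$. Take $u=\rho^{-\beta}\chi f$. By \eqref{smooth} and Lemma \ref{lem:T}(1), $u\in H_0^s(\X)$ and $\|u\|_{H^s}\lesssim M$. The $i$-th entry of $f-D^\beta u$ is
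\[
(f-\chi f)(X_i)+\big(\rho(X_i)^\beta-d_i^\beta\big)u(X_i).
\]
Hence $\E[\one_\Omega\|f-D^\beta u\|_n^2]\lesssim M^2(\epsilon^{2s}+\nu^2)$, by Lemma \ref{lem:T}(1) and \eqref{deg}. Conclude as in (a). The statements for $\|\cdot\|_n$ follow from the equivalence of norms on $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $nR=(M^2n)^{d/(2s+d)}$, we have $K/n\le R\vee n^{-1}$. If $K=n$, then $P=\mathrm{Id}$ and only the noise term is present. Otherwise $K\ge nR/2$, so $M^2K^{-2s/d}\lesssim R$.

For (a) it remains to check that $n\epsilon^d\gtrsim K^{2(s-1)/d}$. If $s=1$ or $K=1$, this follows from $\nu\le1$. In the other cases $M^2n\ge1$ and $K\le nR$, and \eqref{tuning} gives
\begin{equation}\label{margin}
n\epsilon^dK^{-2(s-1)/d}\ge c_0^dM^{-2}(M^2n)^\kappa\ge c_0^d.
\end{equation}
The last step is immediate for $M\le1$, and follows from $n^\kappa\ge M^2$ for $M>1$.

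In (b) the additional term is $\lesssim\delta^{-1}M^2K/n$. This is at most $\delta^{-1}M^2R$ if $M^2n\ge1$, and at most $\delta^{-1}M^2\le\delta^{-1}R$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adapt}}

\begin{proof}
Let $s=s_i$ and $\tau_l=2s_l/(2s_l+d)\in(0,1)$. There are at most $s$ indices $l\le i$. For each of them $K_l\asymp n^{d/(2s_l+d)}$, and
\[
K_l^{-2s_l/d}\asymp K_l/n\asymp R_l(\log n)^{-\tau_l},\qquad n\epsilon_l^d\gtrsim K_l^{2(s_l-1)/d}\log n.
\]
The last bound follows from \eqref{tuning} if $s_l=1$, and from the first inequality in \eqref{margin} if $s_l\ge2$. Also $n\epsilon_l^d/\log n\to\infty$ by \eqref{tuning}, so the exponential terms in \eqref{prob} are $O(1/n)$.

Let $r=0$, and apply Theorem \ref{thm:main}(a) to each $\hat f_l$, $l\le i$, with the true smoothness $s$. The factor multiplying $M^2/\delta$ in \eqref{main} is $\lesssim K_i/n$ for $l=i$, and $\lesssim K_l/(n\log n)$ for $l<i$. Use the confidence parameter $\frac\delta2(\log n)^{-\tau_i}$ for $l=i$, and $1/\log n$ for $l<i$. For large $n$ we obtain, with probability at least $1-\delta(\log n)^{-\tau_i}$,
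\begin{equation}\label{lepski}
\|\hat f_i-f\|_n^2\lesssim R_i/\delta,\qquad\|\hat f_l-f\|_n^2=o(R_l)\quad\text{for }l<i.
\end{equation}
For general $r$ we have $1/(n\epsilon_l^d)\asymp K_l/n$. Then Theorem \ref{thm:main}(b), with confidence parameter $1/\log\log n$, gives \eqref{lepski} with probability tending to one.

Since $R_i=o(R_l)$ for $l<i$, \eqref{lepski} implies that $i$ passes all its tests. Thus $\hat\jmath\ge i$, and so $\|\hat f_{\hat\jmath}-\hat f_i\|_n^2\le c_1R_i$. The triangle inequality and $M_i\asymp M$ complete the proof.
\end{proof}

\section{Conclusion}

For every integer smoothness, the bias of Laplacian-Eigenmap regression is controlled by one eigenvalue bound and one weak consistency estimate. This gives the rates of \cite{SBP} for $r=0$. For $r\ne0$ the eigenvectors carry the random factor $D^\beta$, which causes an additional error. We have not determined the largest growth of $M$ with $n$ under which the tuning \eqref{tuning} remains optimal for $r=0$.

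\appendix

\section{Auxiliary results: counterexamples}\label{app}

Here $\X=(0,1)^d$, the kernel is constant on $[0,1]$, and $q=2$. Thus $d_i=\tilde d_i$, $\rho=k*g$ and $\beta=r$. Every example satisfies all hypotheses of \cite[Theorem 3.1]{SBP}, and $\PP(\Omega^c)$ decays faster than any power of $n$. Constants may now depend on the fixed functions chosen in each example.

\subsection{A lower bound for the bias}

Since $\hat f$ lies in the range of $P$, we always have $\|\hat f-f\|_{w,n}\ge\|QD^{-r}f\|_*$.

\begin{Lemma}\label{lem:lower}
On $\Omega$, every $\phi\in\R^n$ satisfies
\begin{align}
\|Q\phi\|_*&\ge c\epsilon\,\cE(\phi)^{1/2}-C(\epsilon/h)\|\phi\|_n,\label{low1}\\
\|Q\phi\|_*&\ge c\epsilon^2\|A\phi\|_n-C(\epsilon^2/h)\,\cE(\phi)^{1/2}.\label{low2}
\end{align}
\end{Lemma}

\begin{proof}
The degrees are bounded, so $\lambda_n\lesssim\epsilon^{-2}$. We claim that $\lambda_K\lesssim h^{-2}$, and may assume that $\epsilon/h$ is small. Place $K$ balls of radius $\asymp h$ in the cube, more than $\epsilon$ apart. The tent functions of height one on these balls are orthogonal for both $\langle\cdot,\cdot\rangle_*$ and $\cE$. On $\Omega$ each has squared norm $\gtrsim h^d$ and energy $\lesssim h^{d-2}$, so the min--max principle gives the claim. Now take $j=0$ and $j=1$ in
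\[
\|A^{(j+1)/2}\phi\|_*\le\lambda_K^{1/2}\|A^{j/2}\phi\|_*+\lambda_n^{(j+1)/2}\|Q\phi\|_*.\qedhere
\]
\end{proof}

\subsection{Normalizations with $r\ne0$}

Let $d=1$ and $r\ne0$, which includes the normalized Laplacian. In the next two examples $f$ and $M$ are fixed, so $h\asymp n^{-1/(2s+1)}$ and $R\asymp h^{2s}$. Put $\xi=D^{-r}f-f_g$. By Proposition \ref{prop:bias} and \eqref{low1},
\begin{equation}\label{lowxi}
\|\hat f-f\|_{w,n}\ge c\epsilon\,\cE(\xi)^{1/2}-C(\epsilon/h)\|\xi\|_n-O_\PP(h^s+h\nu).
\end{equation}

\begin{Example}[Fluctuation of the degrees]\label{ex:degrees}
Let $s\ge1$, $g=1$ and $\epsilon=n^{-1/(2s)}$. Let $f\in C_c^\infty(0,1)$ equal $1$ on $[1/4,3/4]$. Then $\epsilon=o(h)$ and $h^s=o(\nu)$, and $\|\xi\|_n=O_\PP(\nu)$ by \eqref{deg}.

Condition on $X_i,X_j\in[1/4,3/4]$ with $\epsilon/2\le|X_i-X_j|\le\epsilon$. Then $2n\epsilon(d_i-d_j)$ is a sum of $n-2$ independent symmetric $\{0,\pm1\}$-valued variables of variance $\asymp\epsilon$. By the Berry--Esseen theorem, $|d_i-d_j|\ge\nu$ with conditional probability at least $c$.

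Let $n^2\epsilon U$ be the number of pairs with all these properties. The variable $U\one_\Omega$ is bounded by a constant and has mean $\gtrsim1$. Hence $U\one_\Omega\gtrsim1$ with probability bounded away from zero, and on that event $\epsilon^2\cE(\xi)\gtrsim\nu^2$. By \eqref{lowxi}, with probability bounded away from zero,
\[
\|\hat f-f\|_{w,n}^2\gtrsim\nu^2=n^{-1+\frac1{2s}},\qquad\text{whereas}\qquad R\asymp n^{-1+\frac1{2s+1}}.
\]
This contradicts \eqref{claim} for small fixed $\delta$.
\end{Example}

\begin{Example}[The boundary, and a rough density]\label{ex:profile}
Let $\epsilon=\tau h$ for a small constant $\tau$. Consider two cases, in each of which $f_g$ is smooth and equals $1$ near a point $x_0$.
\begin{itemize}
\item[(1)] $s=1$, $x_0=0$, $g=1$, and $f_g$ vanishes near $1$. Put $\alpha=0$.
\item[(2)] $s=2$, $x_0=1/2$, $g\propto1+|x-x_0|^{5/4}$, and $f_g\in C_c^\infty(0,1)$. Put $\alpha=5/4$.
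\end{itemize}
For large $n$ we have $g-\rho=\epsilon^\alpha\Phi((x-x_0)/\epsilon)$ on the support of $f_g$, where, respectively,
\[
\Phi(y)=\tfrac12(1-y)_+\quad(y\ge0),\qquad
\Phi(y)\propto|y|^{5/4}-\tfrac12\int_{-1}^1|y+v|^{5/4}\,dv=O(|y|^{-3/4}).
\]
In both cases $\Phi$ is continuous, non-constant and square integrable, and $\alpha+1/2<s$. Bernstein's inequality gives
\[
\max_i|d_i-\rho(X_i)|=O_\PP(\nu\sqrt{\log n})=o_\PP(\epsilon^{\alpha+1/2}).
\]
By Markov's inequality, $\|\xi\|_n\le C\epsilon^{\alpha+1/2}$ with probability at least $1/2$ for large $n$.

Choose intervals $I,I'$ whose union has diameter at most $1$ and on which the values of $\Phi$ are separated. With probability tending to one, there are $\gtrsim(n\epsilon)^2$ pairs with $X_i\in x_0+\epsilon I$ and $X_j\in x_0+\epsilon I'$, and all of them have $|\xi_i-\xi_j|\gtrsim\epsilon^\alpha$. Then $\epsilon^2\cE(\xi)\ge c\epsilon^{2\alpha+1}$. These constants do not depend on $\tau$. For small $\tau$, \eqref{lowxi} gives $\|\hat f-f\|_{w,n}^2\gtrsim\epsilon^{2\alpha+1}\gg R$ with probability at least $1/3$ for large $n$.
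\end{Example}

\subsection{The required sample size}

Now let $w=(1,2,0)$ and $g=1$.

\begin{Example}[Dependence on $M$]\label{ex:radius}
Let $d=1$, $s=2$, $M=n^{3/4}$ and $\epsilon=(M^2n)^{-1/3}=n^{-5/6}$. Then $h\asymp R=n^{-1/2}$ and $\nu=n^{-1/12}$. Let $f=Mu$, where $u\in C_c^\infty(0,1)$ has unit norm and is affine and non-constant on $[1/4,3/4]$.

Given $X_i\in[1/3,2/3]$, the entry $(Au)_i$ is a sum of independent symmetric terms of size $O(\nu^2/\epsilon)$, with total variance $\asymp\nu^2/\epsilon^2$. By the Berry--Esseen theorem, $|(Au)_i|\ge\nu/\epsilon$ with conditional probability at least $c$. The fraction of such indices therefore has mean $\gtrsim1$, so $\|Au\|_n\gtrsim\nu/\epsilon$ with probability bounded away from zero. Since $\cE(u)=O_\PP(1)$ and $\epsilon/h=o(\nu)$, \eqref{low2} gives
\[
\|\hat f-f\|_n^2\gtrsim M^2\epsilon^2\nu^2=n^{-1/3}\gg R
\]
with probability bounded away from zero.
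\end{Example}

\begin{Example}[Dependence on $\delta$]\label{ex:delta}
Let $d=3$, $s=1$ and $\epsilon=n^{-1/4}$. Let $f(x)=\|x-x_0\|^{-1/4}$ with $x_0\in\X$, so that $f\in H^1(\X)$ and $h\asymp n^{-1/5}$. With probability $\gtrsim n^{-12}$, the event $\Omega$ holds, $\|X_1-x_0\|\le n^{-4}$, and $\|X_i-x_0\|\ge1/n$ for all $i\ge2$. Then $f(X_1)\ge n$ and $f(X_i)\le n^{1/4}$ for $i\ge2$, so
\[
\epsilon^2\cE(f)\gtrsim f(X_1)^2/n\gtrsim\|f\|_n^2.
\]
Since $\epsilon=o(h)$, \eqref{low1} gives $\|\hat f-f\|_n^2\gtrsim n$. The right-hand side of \eqref{claim} is at most $C$, so \eqref{claim} cannot hold with probability \eqref{prob} for $\delta=n^{-13}$.
\end{Example}

\end{document}
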